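\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\q{{\mathbf q}}
\def\p{{\mathfrak p}}
\def\cX{{\check X}}
\def\cPi{{\check \Pi}}
\def\calpha{{\check\alpha}}
\def\comega{{\check\omega}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
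\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[On invariants of semigroup algebras]{On invariants of semigroup algebras and centers of generic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$ acting on a normal affine semigroup $\cC$ and any commutative ring $R$, we determine exactly when $R[\cC]^G$ is a semigroup algebra. Over $\Z$ this happens if and only if $G$ is generated by reflections. Over $\C$ there are further cases, already for lattices of rank three, which answers a question of Lorenz in the negative. We apply the criterion to the centers of extended and pro-$p$ generic Hecke algebras, and we extend it to quotients of arbitrary toric varieties over a field.
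\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cH_\q$ be the generic affine Hecke algebra, over a commutative ring $R$, of a root datum with coweight lattice $\cX$ and finite Weyl group $W_0$. Building on work of Vign\'eras \cite{Vig1,Vig2}, Cautis and Ollivier write its center as $R[\cC(\cX)]^{W_0}$, where $\cC(\cX) \subset \cX \oplus \Z$ is the cone lying above the graph of the length function. Their main theorem \cite[Thm. 3.1]{CO} is an isomorphism
\begin{equation}\label{eq:CO}
R[\cC(\cX)]^{W_0} \cong R[\q][\cX^+],
\end{equation}
so that this ring of invariants is again a semigroup algebra.

For a Weyl group acting on its weight lattice the analogous statement is classical \cite[VI, 3.4]{Bki1}. Farkas \cite{Fa} and Lorenz \cite{Lo1}, \cite[Thm. 6.1.1]{Lo2} extended it to reflection groups acting on any lattice. Crowley, Gong and Simpson \cite[Thm. 1.2]{CGS} extended it to reflection groups acting on any normal affine semigroup. This last result contains \eqref{eq:CO} and is the most general one known to us.

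Groups which are not generated by reflections appear as soon as one extends $\cH_\q$ by diagram automorphisms or passes to the pro-$p$ Iwahori Hecke algebra. In \cite{Lo1} Lorenz posed the problem of characterizing the finite groups $G$ acting on a lattice $L$ for which the invariants $k[L]^G$ over a field form a semigroup algebra. He asked whether these are all reflection groups, ruled out fixed point free actions in rank at least two, and suggested that actions on semigroup algebras are the proper setting for the question. One does get a reflection group if $k[L]^G$ has a finite SAGBI basis \cite{Rei} or is a mixed Laurent polynomial ring (see \cite[Thm. 2.8]{Rm}), but the problem itself seems to have remained open.

In this paper we solve it for every normal affine semigroup $\cC$, every finite group $G$ of automorphisms of $\cC$ and every base ring. Write $G = W \rtimes \Gamma$, where $W$ is generated by the reflections in $G$ and $\Gamma$ preserves the dominant part $\cC^+ \subset \cC$. Our main result (Theorem \ref{thm:main}) says that $R[\cC]^G$ is a semigroup algebra if and only if
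\begin{enumerate}
\item[(i)] $\Gamma$ is abelian,
\item[(ii)] the facet normals of $\cC^+$ are balanced in the sense of Section \ref{sec:conditions},
\item[(iii)] $R$ contains a primitive $d$-th root of unity, where $d$ is the exponent of $\Gamma$.
\end{enumerate}
When $\cC^+$ has no nonzero units, (ii) means that $\Gamma$ acts trivially on its class group. Whenever the three conditions hold we give the semigroup explicitly. The case $\Gamma=1$ is the theorem of \cite{CGS}. It follows that Lorenz's question has a positive answer over $\Z$ and over $\F_2$, and a negative answer over every field containing a root of unity other than $1$ (Corollary \ref{cor:Z} and Example \ref{ex:counter}).

The main point is the necessity of the three conditions. It rests on purity of the branch locus, which is also the classical tool for the converse part of the Chevalley--Shephard--Todd theorem. In characteristic zero it is well known that a cover of a toric variety which is \'etale in codimension one is toric. In positive characteristic this is false, and we recover it for our covers by using a fixed point of $\Gamma$. For sufficiency we make a linear change of Cox coordinates, of the kind used in \cite{Cox} to describe automorphisms of toric varieties.

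In Section \ref{sec:center} we return to Hecke algebras. We extend \eqref{eq:CO} to crossed products of $\cH_\q$, with unequal parameters, by diagram automorphisms, and decide when the center is a semigroup algebra (Theorem \ref{thm:hecke}). We also show that the only subgroups of $W_0$ whose invariants in $R[\cC(\cX)]$ form a semigroup algebra are the reflection subgroups. This settles the same question for the factors of the center of the generic pro-$p$ Iwahori Hecke algebra (Corollary \ref{cor:prop}).

In Section \ref{sec:toric} we treat arbitrary fans. We prove that the quotient of any toric variety by a reflection group exists and is toric (Proposition \ref{prop:fan}), which was known in the affine and projective cases \cite{CGS}. We then characterize the finite groups of automorphisms of a fan for which the quotient is toric (Theorem \ref{thm:fan}).

\section{Notation and setup}

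\subsection{Reflections}\label{sec:refl}

Throughout, $R$ is a nonzero commutative ring and semigroups have an identity element. Let $L$ be a free abelian group of finite rank, $N$ its dual and $G \subset \GL(L)$ a finite group. An element $s \in G$ is a reflection if $1-s$ has rank one. In that case $s(x) = s_\alpha(x) = x - \la \alpha, x \ra \calpha$ with $\alpha \in N$ primitive and $\calpha \in L$, and the pair $(\alpha,\calpha)$ is unique up to sign. These $\alpha$ form a $G$-stable reduced root system $\Phi$. Its Weyl group $W$ is the subgroup generated by all reflections in $G$.

Fix a base $\Pi \subset \Phi$, with coroots $\cPi$, and let $L^+ = \{x \in L : \la \alpha, x \ra \ge 0 \text{ for all } \alpha \in \Pi\}$. Let $\Gamma \subset G$ be the stabilizer of $\Pi$ and $d$ the exponent of $\Gamma$. Since $W$ acts simply transitively on bases we have
$$G = W \rtimes \Gamma.$$
In particular $\Gamma$ contains no reflections, and $d=1$ exactly when $G$ is generated by reflections.

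Let $(\comega_\alpha)_{\alpha \in \Pi}$ be the basis of $\Q\cPi$ dual to $\Pi$. If $\bar x \in L_\Q$ denotes the average of $x \in L$ over $W$, then
$$x = \bar x + \sum_{\alpha \in \Pi} \la \alpha, x \ra \comega_\alpha .$$

\subsection{Cones}\label{sec:cones}

By a cone in $L$ we mean the semigroup of lattice points of a rational polyhedral cone in $L_\R$ with nonempty interior. It may contain lines, so $L$ itself is a cone. Up to isomorphism, cones are the same as normal affine semigroups. We fix a $G$-stable cone $\cC \subset L$ and put $\cC^+ = \cC \cap L^+$. This is a $\Gamma$-stable cone which meets each $W$-orbit in $\cC$ exactly once.

We write $e^x$ for the monomial attached to $x$. The orbit sums form a basis of $R[\cC]^G$, so the formation of $R[\cC]^G$, and likewise of $R[\cC^+]^\Gamma$, commutes with any change of base ring. We will use two standard facts.
\begin{enumerate}
\item[(C1)] If $k$ is a field and $M$ is a semigroup, then $k[M]$ is a finitely generated normal domain if and only if $M$ is isomorphic to a cone \cite[1.1, 1.2]{Lo1}.
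\item[(C2)] Let $M$ be a cone in a lattice $L_M$, with primitive inward facet normals $f_1,\dots,f_r$, and let $\Cl(M)$ be the cokernel of $(f_i): L_M \to \Z^r$. Let $F$ be a field or a discrete valuation ring. Every reflexive $F[M]$-module of rank one is isomorphic to the span of $\{e^m : \la f_i, m \ra \ge a_i \text{ for all } i\}$ for some $(a_i) \in \Z^r$, and this identifies the class group of $F[M]$ with $\Cl(M)$ \cite[\S 4.F]{BG}.
\end{enumerate}

Toric varieties over a field are normal and split. A quotient of a variety $V$ by a finite group $H$ is a finite $H$-invariant morphism $\pi: V \to Y$ with $\cO_Y = (\pi_* \cO_V)^H$.

\subsection{Balanced sets and roots of unity}\label{sec:conditions}

For a $\Gamma$-module $A$ let $A^\circ$ be the kernel of $\sum_{\gamma \in \Gamma} \gamma$ on $A$. A finite $\Gamma$-stable set $\cF \subset N$ defines an equivariant map
$$\dv: L \to \Z^\cF, \qquad x \mapsto \sum_{f \in \cF} \la f, x \ra \delta_f .$$
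The group $(\Z^\cF)^\circ$ is generated by the differences $\delta_f - \delta_{\gamma f}$. We call $\cF$ \emph{balanced} if
$$\dv: L^\circ \longrightarrow (\Z^\cF)^\circ$$
is bijective. If $\cF$ spans $N_\R$, this just says that $\Gamma$ acts trivially on the cokernel of $\dv$.

We say that $R$ \emph{contains a primitive $d$-th root of unity} if $d \in R^\times$ and the $d$-th cyclotomic polynomial has a root $\zeta \in R$. For a field this is the usual notion. Since $\prod_{0<j<d}(1-\zeta^j) = d$, each factor $1-\zeta^j$ is then a unit.

Suppose that $\Gamma$ is abelian and that $R$ contains such a $\zeta$. Characters of $\Gamma$ will take their values in $\la \zeta \ra$. For each $\Gamma$-orbit $O \subset \cF$ we choose a bijection $f \mapsto \chi_f$ from $O$ to the set of characters which are trivial on the common stabilizer $\Gamma_O$ of the points of $O$. For $x \in L$ we put
$$\chi_x = \prod_{f \in \cF} \chi_f^{\la f, x \ra}.$$

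\subsection{Generic Hecke algebras}\label{sec:hecke}

Take a reduced based root datum with roots $\Phi_0$, coweight lattice $\cX$, dominant coweights $\cX^+$ and Weyl group $W_0$. Let $\Theta \subset \GL(\cX)$ be a finite group of automorphisms of this based root datum and let $\widetilde W = \cX \rtimes W_0$. Partition the simple affine reflections into sets $S_1,\dots,S_m$, so that reflections which are conjugate in $\widetilde W \rtimes \Theta$ lie in the same set. Let $\ell_i(w)$ be the number of letters from $S_i$ in a reduced expression of $w \in \widetilde W$, and let $\ell = (\ell_1,\dots,\ell_m)$.

Counting the walls crossed by a translation $x \in \cX$ gives $\ell_i(x) = \sum_{\alpha \in \Phi_0} c_{i,\alpha} |\la \alpha, x \ra|$, where the rational numbers $c_{i,\alpha} \ge 0$ are constant on the orbits of $W_0 \rtimes \Theta$. So $\ell_i$ is convex, invariant and additive on $\cX^+$, and
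$$\cC(\cX) = \{(x,n) \in \cX \oplus \Z^m : n_i \ge \ell_i(x) \text{ for all } i\}$$
is a cone stable under $W_0 \rtimes \Theta$.

Let $R[\q] = R[\q_1,\dots,\q_m]$. The algebra $\cH_\q$ has an $R[\q]$-basis $\{T_w\}_{w \in \widetilde W}$, with $T_v T_w = T_{vw}$ when lengths add and $(T_s - \q_i^2)(T_s+1) = 0$ for $s \in S_i$. For $m=1$ both $\cH_\q$ and $\cC(\cX)$ are those of \cite{CO}. We need two results of Vign\'eras, both proved for unequal parameters.
\begin{enumerate}
\item[(V1)] There is an $R[\q]$-basis $\{E_w\}_{w \in \widetilde W}$ of $\cH_\q$ such that $E_x = T_x$ for $x \in \cX^+$ and $E_x E_w = \q^{\ell(x)+\ell(w)-\ell(xw)} E_{xw}$ for $x \in \cX$, $w \in \widetilde W$ \cite[Thm. 2.7, Cor. 2.8]{Vig1}. Hence $e^{(x,n)} \mapsto \q^{n-\ell(x)} E_x$ identifies $R[\cC(\cX)]$ with a subalgebra $\cA_\q \subset \cH_\q$.
\item[(V2)] The center of $\cH_\q$ is $\cZ_\q = \cA_\q^{W_0}$ \cite[Thm. 1.2]{Vig2}.
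\end{enumerate}
The group $\Theta$ acts on $\cH_\q$ by $T_w \mapsto T_{\theta(w)}$. By (V1) this action sends $E_x$ to $E_{\theta(x)}$ for $x \in \cX$.

\section{The invariants $R[\cC]^G$}

This section is devoted to the following criterion.

\begin{theorem}\label{thm:main}
Let $\cF$ be the set of primitive inward facet normals of $\cC^+$. The $R$-algebra $R[\cC]^G$ is isomorphic to a semigroup algebra over $R$ if and only if
\begin{enumerate}
\item[(i)] $\Gamma$ is abelian,
\item[(ii)] $\cF$ is balanced,
\item[(iii)] $R$ contains a primitive $d$-th root of unity.
\end{enumerate}
In this case $R[\cC]^G \cong R[M]$ where $M = \{x \in \cC^+ : \chi_x = 1\}$.
\end{theorem}

The three conditions hold trivially if $\Gamma = 1$. On the other hand, if $l$ is a prime dividing $d$ then (iii) provides a primitive $l$-th root of unity $\zeta^{d/l}$. This gives the first consequence.

\begin{corollary}\label{cor:Z}
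Suppose there is no prime $l$ for which $R$ contains a primitive $l$-th root of unity, for instance $R=\Z$ or $R = \F_2$. Then $R[\cC]^G$ is a semigroup algebra if and only if $G$ is generated by reflections.
\end{corollary}

For $\cC = L$ we obtain the characterization asked for in \cite{Lo1}.

\begin{corollary}\label{cor:lattice}
The algebra $R[L]^G$ is a semigroup algebra if and only if {\rm (i)} and {\rm (iii)} hold, $\Gamma$ acts trivially on $L^W$, and $\comega_\alpha - \comega_{\gamma\alpha} \in L$ for all $\alpha \in \Pi$ and $\gamma \in \Gamma$.
\end{corollary}
\begin{proof}
Here $\cF = \Pi$ and the kernel of $\dv$ is $L^W$. So $\dv$ is injective on $L^\circ$ exactly when $\Gamma$ acts trivially on $L^W$. In that case $\bar x = 0$ for all $x \in L^\circ$, and the only possible preimage of $\delta_\alpha - \delta_{\gamma\alpha}$ in $L^\circ$ is $\comega_\alpha - \comega_{\gamma\alpha}$. This vector is killed by $\sum_\gamma \gamma$, so it lies in $L^\circ$ as soon as it lies in $L$.
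\end{proof}

\begin{example}\label{ex:counter}
Let $A$ be an abelian group of permutations of $\{1,\dots,n\}$ containing no transposition, and let $G = \{\pm 1\}^n \rtimes A$ act on $L = \Z^n$. Then $W = \{\pm 1\}^n$ and $\Gamma = A$, and the $\comega_\alpha$ are the standard basis of $L$. So $R[L]^G$ is a semigroup algebra whenever (iii) holds. Taking $A = \Z/l$ acting on two copies of itself shows that the hypothesis on $R$ in Corollary \ref{cor:Z} cannot be weakened, even for lattices.

For $n=3$ and $A = \Z/3$ the group $G$ has order $24$ and is not generated by reflections, while
$$\C[x_1^{\pm 1}, x_2^{\pm 1}, x_3^{\pm 1}]^G = \C[y_0,\, y_1^3,\, y_1y_2,\, y_2^3], \qquad y_j = \sum_{i=1}^3 \zeta^{ij}(x_i + x_i^{-1}),$$
with $y_0,y_1,y_2$ algebraically independent. There is no such example on a lattice of rank at most two. Indeed, by Corollary \ref{cor:lattice} a nontrivial element of $\Gamma$ would exchange two simple roots, and so would be a reflection.
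\end{example}

\subsection{The reflection subgroup}

The isomorphism below is that of \cite[Thm. 1.2]{CGS}, and its construction goes back to \cite{Bki1,Lo1}. We recall the argument because we need its equivariance and the shape of its terms. Let $z(x) = \sum_{y \in Wx} e^y \in R[L_\Q]$.

\begin{proposition}\label{prop:W}
The formula
$$\phi(e^x) = e^{\bar x} \prod_{\alpha \in \Pi} z(\comega_\alpha)^{\la \alpha, x \ra}$$
defines an isomorphism of $R$-algebras $\phi: R[\cC^+] \to R[\cC]^W$. The exponents occurring in $\phi(e^x)$ lie in the convex hull $\conv(Wx)$, and $e^x$ occurs with coefficient $1$. The map $\phi$ commutes with every automorphism of $L$ which normalizes $W$ and preserves $\Pi$ and $\cC$. In particular
$$R[\cC]^G \cong R[\cC^+]^\Gamma .$$
\end{proposition}
\begin{proof}
The formula defines a homomorphism to $R[L_\Q]^W$ with the stated equivariance. Let $x \in \cC^+$ and expand the product. Since $\comega_\alpha - w\comega_\alpha \in \N\cPi$ for $w \in W$, every exponent $y$ lies in $x - \N\cPi \subset L$, and $y=x$ for exactly one term.

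The set of exponents is $W$-stable. Given $\xi \in N_\R$, choose $w \in W$ such that $w\xi$ is nonnegative on $\cPi$. Then $\la \xi, y \ra = \la w\xi, wy \ra \le \la w\xi, x \ra = \la \xi, w^{-1}x \ra$. As $\xi$ is arbitrary, $y \in \conv(Wx)$, and hence $y \in \cC$.

Thus $\phi(e^x) - z(x)$ is a combination of the $z(y)$ with $y \in \cC^+ \cap \conv(Wx)$ and $y \ne x$. The relation $y \in \conv(Wx)$ is a partial order on $\cC^+$ in which each element has finitely many predecessors. Since $\{z(x)\}_{x \in \cC^+}$ is a basis of $R[\cC]^W$, so is $\{\phi(e^x)\}_{x \in \cC^+}$.
\end{proof}

\subsection{Groups without reflections}\label{sec:noref}

In this subsection $k$ is an algebraically closed field and $V$ is the toric variety over $k$ of a $\Gamma$-stable fan in $N_\R$. We write $\cF$ for the set of primitive generators of its rays and $D_f$ for the toric divisor attached to $f \in \cF$. Theorem \ref{thm:main} only requires $V = \Spec k[\cC^+]$, but the general case is used in Section \ref{sec:toric}. The identity element $v$ of the torus is a smooth point of $V$ fixed by $\Gamma$.

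We assume that $\pi: V \to Y$ is a quotient by $\Gamma$ and that $Y$ is a toric variety. No relation between $\pi$ and the two tori is assumed.

\begin{lemma}\label{lem:free}
The closed set $Z \subset V$ of points with nontrivial stabilizer has codimension at least two. In particular $\pi$ is \'etale in codimension one.
\end{lemma}
\begin{proof}
For $\gamma \ne 1$ the rank of $1-\gamma$ is at least two. The fixed locus of $\gamma$ in the torus has character group $L/(1-\gamma)L$, so its codimension is at least two. If $\gamma$ fixed some $D_f$ pointwise, it would act trivially on the character lattice $L \cap f^\perp$ of the open orbit in $D_f$, which has corank one.
\end{proof}

\begin{proposition}\label{prop:abelian}
The group $\Gamma$ is abelian and its order is invertible in $k$.
\end{proposition}
\begin{proof}
Let $n = |\Gamma|$ and $y = \pi(v)$. Replace $Y$ by the affine toric open set $\Spec k[M]$ whose closed orbit contains $y$, and $V$ by its preimage. Let $f_1,\dots,f_r$ be the primitive facet normals of $M$. The corresponding divisors $D_1,\dots,D_r \subset Y$ all pass through $y$.

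We first construct a smooth cover of $Y$. As $v$ is a smooth point, the reduced divisor $\pi^{-1}(D_i)$ has a local equation $h$ at $v$. The point $v$ is the only one over $y$ and $\pi$ is \'etale in codimension one, so $\prod_\gamma \gamma(h) \in \cO_{Y,y}$ is a local equation for $nD_i$. The ideal of $nD_i$ is generated by monomials. By Nakayama's lemma one of them, say $e^{m_i}$, generates it at $y$, and then $\la f_j, m_i \ra = n\delta_{ij}$. For any $m \in M$ the element $nm - \sum_i \la f_i, m \ra m_i$ is killed by all the $f_j$, so it lies in the group of units $M^\times$. Therefore
$$M \subset \widetilde M := \tfrac1n \Big( M^\times \oplus \bigoplus_i \N m_i \Big) \subset \tfrac1n M .$$
The variety $\widetilde Y = \Spec k[\widetilde M]$ is smooth and finite over $Y$.

Let $K$, $\widetilde K$ and $E$ be the function fields of $Y$, $\widetilde Y$ and $V$. The extension $\widetilde K/K$ is generated by $n$-th roots. So it is normal, though possibly inseparable, and $\Aut(\widetilde K/K)$ embeds in a power of the group of $n$-th roots of unity in $k$. This group is abelian, of order invertible in $k$. It suffices to show that $\Gamma$ is a subquotient of $\Aut(\widetilde K/K)$.

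Let $E' = E\widetilde K$ be a compositum, $H = \Aut(E'/K)$, and $V'$ the normalization of $Y$ in $E'$. Over the complement of $\pi(Z)$, the finite map $V' \to \widetilde Y$ is a connected component of a base change of $\pi$, so it is \'etale there. The preimage of $\pi(Z)$ in $\widetilde Y$ has codimension at least two. By purity of the branch locus \cite[X, 3.1]{SGA1}, the map $V' \to \widetilde Y$ is \'etale everywhere. Hence $\Gal(E'/\widetilde K)$ acts freely on the closed points of $V'$. Choose $v' \in V'$ over $v$. Its stabilizer $H_{v'}$ meets $\Gal(E'/\widetilde K)$ trivially, so it embeds in $\Aut(\widetilde K/K)$.

On the other hand, restriction $H \to \Gamma$ is surjective. Its kernel $\Aut(E'/E)$ acts transitively on the points of $V'$ over $v$, because $E'/E$ is normal \cite[V, \S 2.3]{Bki2}. Since $\Gamma$ fixes $v$, it follows that $H_{v'} \to \Gamma$ is surjective.
\end{proof}

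We can now decompose $\pi_* \cO_V = \bigoplus_\chi \cO_\chi$ according to the characters $\chi: \Gamma \to k^\times$. Each $\cO_\chi$ is reflexive, being a summand of $\pi_* \cO_V$, and has rank one by the normal basis theorem.

\begin{lemma}\label{lem:eigen}
Over any affine open subset of $Y$, the sections of $\cO_\chi$ have no common zero outside $Z$. The sheaves $\cO_\chi$ are pairwise non-isomorphic.
\end{lemma}
\begin{proof}
Given a closed point $a \notin Z$ above the open subset, choose a function $b$ which is $1$ at $a$ and $0$ at the other points of its orbit. Then $\sum_\gamma \chi(\gamma)^{-1} \gamma(b)$ is a section of $\cO_\chi$ which does not vanish at $a$.

An isomorphism $\cO_\chi \to \cO_{\chi'}$ is multiplication by a rational function $h$ on which $\Gamma$ acts by $\chi'\chi^{-1}$. By the first assertion $h$ has no zeros or poles outside $Z$, so it is a unit on $V$. Evaluating at the fixed point $v$ gives $\chi = \chi'$.
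\end{proof}

\begin{proposition}\label{prop:torus}
There is a second toric structure on $V$, with torus $T'$, such that $\Gamma$ acts through a subgroup of $T'$.
\end{proposition}
\begin{proof}
Let $\Spec k[L_Y]$ be the torus of $Y$ and let $B = \bigoplus_\chi B_\chi$ be the coordinate ring of its preimage in $V$. Since $k[L_Y]$ is factorial, each $B_\chi$ is free on one generator $u_\chi$. By Lemmas \ref{lem:free} and \ref{lem:eigen} this generator is a unit.

The elements $c\, e^m u_\chi$, with $c \in k^\times$ and $m \in L_Y$, are exactly the units of $B$ which are eigenvectors for $\Gamma$. So they form a group. As $k^\times$ is divisible, this group splits as $k^\times \times L'$, where $L'$ contains $L_Y$ with finite index. Then $L'$ is a basis of $B$, so $B = k[L']$, and $L'$ is torsion free because $B$ is a domain.

The variety $V$ is the normalization of $Y$ in the fraction field of $k[L']$. Hence it is the toric variety with the same fan as $Y$ and with character lattice $L'$. Finally, $\Gamma$ multiplies each element of $L'$ by a scalar, so it acts through $T' = \Spec k[L']$.
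\end{proof}

\begin{corollary}\label{cor:balanced}
The set $\cF$ is balanced.
\end{corollary}
\begin{proof}
Suppose $x \in L^\circ$ and $\dv(x) = 0$. Then $e^x$ is a unit on $V$, hence an eigenvector for $T'$, hence an eigenvector for $\Gamma$. So $x$ is fixed by $\Gamma$, and $x \in L^\circ$ forces $x=0$.

Now let $f \in \cF$ and $\gamma \in \Gamma$. There is a rational function $h$ whose divisor is $D_f - D'$ with $D'$ stable under $T'$, and therefore under $\Gamma$. The divisor of $h/\gamma(h)$ is then $D_f - D_{\gamma f}$. In particular $h/\gamma(h)$ is a unit on the original torus, so it equals $c\, e^x$ with $c \in k^\times$ and $\dv(x) = \delta_f - \delta_{\gamma f}$. The product of the $\Gamma$-conjugates of $h/\gamma(h)$ is $1$, which shows that $x \in L^\circ$.
\end{proof}

\subsection{The base ring}

\begin{lemma}\label{lem:roots}
If $R[\cC^+]^\Gamma \cong R[M]$ for some semigroup $M$, then conditions {\rm (i)}, {\rm (ii)} and {\rm (iii)} of Theorem \ref{thm:main} hold.
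\end{lemma}
\begin{proof}
Base change to a field and (C1) show that $M$ is a cone. So $\Z[M]$ and $\Z[\cC^+]^\Gamma$ are both finitely presented, and the isomorphism is defined over a finitely generated subring of $R$. We may therefore assume that $R$ is Noetherian. Applying Proposition \ref{prop:abelian} and Corollary \ref{cor:balanced} over the algebraic closures of the residue fields of $R$, we obtain (i), (ii) and $d \in R^\times$.

Let $R'$ be the quotient of $R[\zeta]$ by the $d$-th cyclotomic polynomial in the variable $\zeta$. It is a Galois extension of $R$ with group $(\Z/d)^\times$, where $a$ acts by $\sigma_a: \zeta \mapsto \zeta^a$. We must find an $R$-algebra map $R' \to R$.

Decompose $R'[\cC^+] = \bigoplus_\chi B_\chi$ under $\Gamma$. The summands are modules over $R'[M]$, and their formation commutes with base change. For any map $R' \to F$ to a field or a discrete valuation ring, $F[\cC^+]$ is a normal domain which is finite over $F[M]$. So $B_\chi \otimes_{R'} F$ is reflexive of rank one, and by (C2) it has a class in $\Cl(M)$. The monomial description in (C2) shows that this class is unchanged by field extensions, and by passing from a discrete valuation ring to its fraction field or its residue field. Taking residue fields of $R'$ thus defines a function
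$$c_\chi: \Spec R' \to \Cl(M).$$
Every specialization in a Noetherian scheme is realized by a discrete valuation ring \cite[Tag 054F]{St}. Hence $c_\chi$ is constant on irreducible components, and so on connected components.

Now take $\chi$ of order $d$, and let $a \ne 1$ in $(\Z/d)^\times$. The action of $\sigma_a$ on coefficients fixes $R[M]$ and carries $B_\chi$ to $B_{\chi^a}$. For every prime $\p$ of $R'$ we get
$$c_\chi(\p) = c_{\chi^a}(\sigma_a \p) \ne c_\chi(\sigma_a \p),$$
where the inequality is Lemma \ref{lem:eigen}. So $(\Z/d)^\times$ permutes the connected components of $\Spec R'$ freely. The union of one component from each orbit maps isomorphically onto $\Spec R$, and this gives the required map $R' \to R$.
\end{proof}

\subsection{Diagonalization}\label{sec:diag}

Let $\cF \subset N$ be any finite $\Gamma$-stable set and assume (i), (ii) and (iii). The group $\Gamma$ acts trivially on $L/L^\circ$. By (ii) the equivariant map
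$$\iota: L \to \Z^\cF \oplus L/L^\circ, \qquad x \mapsto (\dv(x), x + L^\circ)$$
is injective. Consider the algebra
$$\cP = R[t_f : f \in \cF] \otimes_R R[L/L^\circ],$$
graded by the cokernel of $\iota$, with $\Gamma$ permuting the variables $t_f$. The map $\iota$ identifies its degree zero part equivariantly with the span of those $e^x$ for which $\la f, x \ra \ge 0$ for all $f \in \cF$.

\begin{lemma}\label{lem:diag}
There is a graded automorphism $\psi$ of $\cP$ which fixes $R[L/L^\circ]$, preserves the span of $\{t_f\}_{f \in O}$ for each orbit $O \subset \cF$, and satisfies $\gamma(\psi(t_f)) = \chi_f(\gamma)\psi(t_f)$ for all $f \in \cF$ and $\gamma \in \Gamma$.
\end{lemma}
\begin{proof}
Choose a point $f_O$ in each orbit $O$, and for $f \in O$ put
$$\psi(t_f) = \sum_{\gamma \in \Gamma/\Gamma_O} \chi_f(\gamma)^{-1}\, t_{\gamma f_O}.$$
This is an eigenvector with character $\chi_f$. The character table of $\Gamma/\Gamma_O$ is invertible over $R$ by (iii) and the orthogonality relations, so $\psi$ is an automorphism. By (ii) each $(\delta_f - \delta_{\gamma f}, 0)$ lies in $\iota(L)$. So the variables in one orbit have the same degree, and $\psi$ is graded.
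\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:W} we may replace $R[\cC]^G$ by $R[\cC^+]^\Gamma$. The three conditions are necessary by Lemma \ref{lem:roots}.

Conversely, assume that they hold. The degree zero part of $\cP$ is $R[\cC^+]$, so the map $\psi$ of Lemma \ref{lem:diag} restricts to an automorphism of $R[\cC^+]$. The elements $\psi(e^x)$, for $x \in \cC^+$, form a basis of $R[\cC^+]$, and $\Gamma$ acts on $\psi(e^x)$ by $\chi_x$. If $\chi_x(\gamma) \ne 1$ then $1 - \chi_x(\gamma)$ is a unit. Hence the invariants are spanned by the $\psi(e^x)$ with $\chi_x = 1$, and
$$\phi \circ \psi: R[M] \longrightarrow R[\cC]^G$$
is an isomorphism. \qed

\section{Centers of generic Hecke algebras}\label{sec:center}

We use the notation of Section \ref{sec:hecke}.

\begin{theorem}\label{thm:hecke}
Let $G = W_0 \rtimes \Theta$. There are isomorphisms of $R[\q]$-algebras
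$$Z(\cH_\q \rtimes \Theta) \cong R[\q][\cX^+]^\Theta \cong R[\q][\cX]^G .$$
This center is a semigroup algebra over $R$ if and only if the action of $G$ on $L = \cX$ satisfies the conditions of Corollary \ref{cor:lattice}.
\end{theorem}
\begin{proof}
Let $\sum_\theta h_\theta \theta$ be central and let $\theta \ne 1$. Choose $x \in \cX^+$ with $\theta(x) \ne x$ and put $z = \sum_{y \in W_0 x} E_y \in \cZ_\q$. Commuting with $z$ gives $(z - \theta(z))h_\theta = 0$. The orbits of $x$ and $\theta(x)$ under $W_0$ are disjoint. So, viewed in $\cA_\q[\q^{-1}] = R[\q^{\pm 1}][\cX]$, the element $z - \theta(z)$ is a nonzero Laurent polynomial whose nonzero coefficients are units. It is therefore not a zero divisor. By (V1) the algebra $\cH_\q[\q^{-1}]$ is a free left module over $\cA_\q[\q^{-1}]$, so $h_\theta = 0$. Together with (V2) this shows that
$$Z(\cH_\q \rtimes \Theta) = \cZ_\q^\Theta \cong \big(R[\cC(\cX)]^{W_0}\big)^\Theta .$$

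Now apply Proposition \ref{prop:W}, for the group $W_0$, to the cones $\cC(\cX)$ and $\cX \times \N^m$. The resulting isomorphisms are $R[\q]$-linear and commute with $\Theta$. The map $(x,n) \mapsto (x, n - \ell(x))$ is a $\Theta$-equivariant isomorphism between the dominant parts of these two cones. This proves the first assertion.

For the second, apply Theorem \ref{thm:main} to $G$ acting on $\cX \times \N^m$. The factor $\N^m$ does not change $\Gamma$, $L^\circ$ or $(\Z^\cF)^\circ$, so the conditions are the same as for $\cX$.
\end{proof}

For $\Theta = 1$ this is \eqref{eq:CO} with unequal parameters, a case which needs only (V1), (V2) and \cite{CGS}. For an example with $\Gamma \ne 1$, take the root datum of ${\rm PGL}_n$ with $n \ge 5$ and let $\Theta$ be generated by the diagram involution. Then $G = W_0 \times \{\pm 1\}$ has no reflections outside $W_0$, so $\Gamma = \Theta$. The center is a semigroup algebra exactly when $2 \in R^\times$.

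From now on let $m=1$, so that $\ell(x) = \sum_{\alpha \in \Phi_0^+} |\la \alpha, x \ra|$. For the cone $\cC(\cX)$ and subgroups of $W_0$, the converse to \eqref{eq:CO} holds over every ring.

\begin{proposition}\label{prop:sub}
Let $G$ be a subgroup of $W_0$. Then $R[\cC(\cX)]^G$ is a semigroup algebra if and only if $G$ is generated by reflections.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:main} it is enough to show that $\cF$ is not balanced when $\Gamma \ne 1$. The dominant chamber of $W$ is a union of $[W_0:W]$ chambers of $W_0$, which $\Gamma$ permutes freely. For such a chamber $c$, let $2\rho_c$ be the sum of the roots in $\Phi_0$ which are positive on $c$. The graph of $\ell$ over $c$ is a facet of the dominant part of $\cC(\cX)$, with primitive normal
$$f_c: (x,n) \mapsto n - \la 2\rho_c, x \ra .$$
These normals are distinct. They are all congruent modulo $2$, because $2\rho_c - 2\rho_{c'} \in 2\Z\Phi_0$.

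Suppose that $\gamma \ne 1$ and that $\dv(x,n) = \delta_{f_c} - \delta_{f_{\gamma c}}$. Then every $f_{c'}$ takes an odd value on $(x,n)$, so $c$ and $\gamma c$ are the only chambers. Hence $[W_0:W] = 2$ and $G = W_0$. This contradicts $\Gamma \ne 1$.
\end{proof}

Let $\cH_\q^{(1)}$ be the generic pro-$p$ Iwahori Hecke algebra of the split group with our root datum, over a local field with residue field $\F$. Put $\mathsf T = \cX \otimes \F^\times$. The results quoted in (V1) and (V2) are proved in \cite{Vig1,Vig2} for this algebra as well. After the choice of a uniformizer they identify its center with
$$\big(R[\mathsf T] \otimes_R R[\cC(\cX)]\big)^{W_0},$$
where $W_0$ acts diagonally. See \cite{Sch} for a geometric study of this center. Decomposing $R[\mathsf T]$ by characters and applying Proposition \ref{prop:sub} gives the following.

\begin{corollary}\label{cor:prop}
Suppose that $R$ contains a primitive root of unity of order $|\F^\times|$. The center of $\cH_\q^{(1)}$ is the product of the algebras $R[\cC(\cX)]^{W_\chi}$, where $\chi$ runs over the characters of $\mathsf T$ up to conjugacy and $W_\chi \subset W_0$ is the stabilizer of $\chi$. The factor indexed by $\chi$ is a semigroup algebra if and only if $W_\chi$ is generated by reflections.
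\end{corollary}

\section{Toric geometry}\label{sec:toric}

In this section $R=k$ is a field and $\Sigma$ is any $G$-stable fan in $N_\R$, with toric variety $X_\Sigma$. When $\Sigma$ is the normal fan of a $W$-stable polytope, it is proved in \cite{CGS} that $X_\Sigma/W$ is the toric variety of the dominant part of the polytope. This answered a question from \cite{HMSS}. A version of the resulting fan for complete simplicial $\Sigma$, due to Crowley and Simpson and called the hybrid fan, is used by Gui \cite{Gui} to compute the Poincar\'e polynomial of $X_\Sigma/W$. We first obtain an isomorphism of varieties for all fans, and then pass from $W$ to $G$.

\subsection{Quotients by reflection groups}

Call $\xi \in N_\R$ antidominant if $\la \xi, \calpha \ra \le 0$ for all $\alpha \in \Pi$. For $\sigma \in \Sigma$ let $\xi_\sigma$ be the sum of the primitive generators of its rays, and call $\sigma$ antidominant if $\xi_\sigma$ is. Every cone of $\Sigma$ is $W$-conjugate to an antidominant one. If $\sigma$ is antidominant, then $\sigma$ and $\xi_\sigma$ have the same stabilizer in $W$, namely the parabolic subgroup $W_J$ with $J = \{\alpha \in \Pi : \la \xi_\sigma, \calpha \ra = 0\}$. We put
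$$\sigma^+ = \sigma + \sum_{\alpha \in J} \R_{\ge 0}\, \alpha$$
and let $\Sigma^+$ be the set of all faces of the cones $\sigma^+$.

\begin{lemma}\label{lem:min}
Let $\sigma$ be antidominant and let $\lambda \in L^+$ have stabilizer $W_J$. For $\xi \in \sigma$ and $w \in W$ we have $\la w\xi, \lambda \ra \ge \la \xi, \lambda \ra$, with equality only if $w\xi \in W_J \xi$.
\end{lemma}
\begin{proof}
Since $W_J$ fixes $\lambda$ and preserves $\sigma$, we may assume that $\la \xi, \calpha \ra \le 0$ for $\alpha \in J$. Suppose that $\la \xi, \calpha \ra > 0$ for some $\alpha \in \Pi \setminus J$. Then the segment from $\xi_\sigma$ to $\xi$ contains a point of the relative interior of $\sigma$ fixed by $s_\alpha$. This gives $s_\alpha \sigma = \sigma$, which is false. So $\xi$ is antidominant.

Let $\eta$ minimize $\la -, \lambda \ra$ on $W\xi$. Moving $\eta$ by $W_J$, we may assume that $\la \eta, \calpha \ra \le 0$ for $\alpha \in J$. For $\alpha \in \Pi \setminus J$ we have $\la \alpha, \lambda \ra > 0$ and
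$$0 \le \la s_\alpha \eta, \lambda \ra - \la \eta, \lambda \ra = -\la \eta, \calpha \ra \la \alpha, \lambda \ra .$$
So $\eta$ is antidominant too, and $\eta = \xi$.
\end{proof}

\begin{proposition}\label{prop:fan}
The set $\Sigma^+$ is a $\Gamma$-stable fan, and there is a $\Gamma$-equivariant morphism $X_\Sigma \to X_{\Sigma^+}$ which is a quotient by $W$.
\end{proposition}
\begin{proof}
Take $\sigma$ and $\lambda$ as in Lemma \ref{lem:min} and consider the $W$-stable rational polyhedron
$$P = \{x \in L_\R : \la w\xi, x \ra \ge \la \xi, \lambda \ra \text{ for all } w \in W,\ \xi \in \sigma\}.$$
By the lemma, $P$ contains $Q = \conv(W\lambda)$ and its tangent cone at $\lambda$ is the dual cone $\sigma^\vee$. So the normal fan of $P$ contains all the cones $w\sigma$. Let $\cC_P \subset L \oplus \Z$ consist of the lattice points in the closed cone over $P \times \{1\}$. Then $X_P = \Proj k[\cC_P]$ is the toric variety of this normal fan \cite[\S 7.1]{CLS}. Let
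$$s = \phi(e^{(\lambda,1)}) \in k[\cC_P]^W$$
and let $V_\sigma \subset X_P$ be the $W$-stable affine open set where $s \ne 0$.

On the torus orbit attached to a face $F$ of $P$, the section $s$ restricts to the sum of its terms with exponent in $F$. By Proposition \ref{prop:W} all its exponents lie in $Q$. So if this orbit meets $V_\sigma$, then $F \cap Q$ is a nonempty face of $Q$ and contains a vertex $w\lambda$. The normal cone of $F$ is then a face of $w\sigma$. Hence $V_\sigma$ lies in the union of the affine charts of the cones $w\sigma$, and we may regard it as an open subset of $X_\Sigma$.

If $F$ is the face with normal cone $\sigma$, then Lemma \ref{lem:min} applied to $\xi_\sigma$ gives $F \cap Q = \{\lambda\}$. So $s$ restricts to a single monomial, and $V_\sigma$ contains the orbit of $\sigma$. Consequently the $V_\sigma$ cover $X_\Sigma$, and the quotient $X_\Sigma/W$ exists as a separated normal variety \cite[V, \S 1]{SGA1}.

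By Proposition \ref{prop:W}, the coordinate ring of $V_\sigma/W$ is isomorphic to the degree zero part of $k[\cC_P^+][e^{-(\lambda,1)}]$. This is the semigroup algebra of the lattice points in the tangent cone at $\lambda$ of the dominant part of $P$, and that tangent cone is $(\sigma^+)^\vee$. Thus $V_\sigma/W$ is the affine toric variety of $\sigma^+$.

On function fields, each of these identifications is the extension of $\phi: k[L^+] \to k[L]^W$, which does not depend on $\sigma$ and commutes with $\Gamma$. Since $X_\Sigma/W$ is separated, the open tori of the charts $V_\sigma/W$ coincide and their actions glue. So $X_\Sigma/W$ is a toric variety covered by the affine charts of the cones $\sigma^+$, and its fan is $\Sigma^+$.
\end{proof}

\subsection{Quotients by finite groups}

Let $\cF$ be the set of primitive generators of the rays of $\Sigma^+$. A primitive collection is a minimal subset of $\cF$ which is not contained in any cone of $\Sigma^+$.

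\begin{theorem}\label{thm:fan}
The variety $X_\Sigma$ has a quotient by $G$ which is a toric variety if and only if conditions {\rm (i)}, {\rm (ii)} and {\rm (iii)} of Theorem \ref{thm:main} hold for this set $\cF$ and $R=k$, and moreover
\begin{enumerate}
\item[(iv)] every primitive collection is stable under $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:fan} we may work with the action of $\Gamma$ on $V = X_{\Sigma^+}$. For a primitive collection $I$, let $Z_I$ denote the locus where the variables $t_f$ with $f \in I$ all vanish.

Assume the four conditions and let $\cP$ be as in Section \ref{sec:diag}. The chart of a cone $\tau \in \Sigma^+$ is the spectrum of the degree zero part of $\cP[t_f^{-1} : f \notin \tau]$. So, as in \cite{Cox}, $V$ is the good quotient of $\Spec \cP \setminus \bigcup_I Z_I$ by the diagonalizable group which defines the grading. By (iv) the graded automorphism $\psi$ of Lemma \ref{lem:diag} preserves each $Z_I$, so it descends to $V$. It conjugates the action of $\Gamma$ into the action $e^x \mapsto \chi_x(\gamma)e^x$. The quotient by the latter is the toric variety with fan $\Sigma^+$ and character lattice $\{x \in L : \chi_x = 1\}$.

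Conversely, suppose that $V$ has a toric quotient $Y$. Section \ref{sec:noref}, applied over an algebraic closure $\bar k$, gives (i), (ii) and $d \in k^\times$. The group $\Aut(\bar k/k)$ acts trivially on the class group of $Y_{\bar k}$, since the toric divisors are defined over $k$. It permutes the sheaves $\cO_\chi$ by acting on the values of $\chi$. By Lemma \ref{lem:eigen} it therefore fixes every character of $\Gamma$. Roots of unity are separable over $k$, so (iii) follows.

To prove (iv) we may take $k = \bar k$. Consider the sheaf of graded algebras
$$\mathcal R = \bigoplus_{a \in \Z^\cF} \cO_V\Big(\sum_f a_f D_f\Big)$$
and let $t_f$ be the canonical section of $\cO_V(D_f)$. The sections of $\mathcal R$ over the chart of $\tau$ form the ring $k[L][t_f : f \in \cF][t_f^{-1} : f \notin \tau]$. So the global sections are $k[L][t_f : f \in \cF]$. The relative spectrum of $\mathcal R$ is an open subset of the spectrum of this ring, and the irreducible components of its complement are the $Z_I$.

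Let $T'$ be the torus of Proposition \ref{prop:torus}. Each $g \in T'(k)$ acts trivially on the class group of $V$. Choosing isomorphisms $g^*\cO_V(D_f) \cong \cO_V(D_f)$ therefore lifts $g$ to a graded automorphism of $\mathcal R$, which permutes the $Z_I$. Two graded lifts differ by multiplying each $t_f$ by a unit, so the permutation depends only on $g$. We obtain a homomorphism from the divisible group $T'(k)$ to a finite group, and it must be trivial.

Finally, a lift of $\gamma \in \Gamma \subset T'(k)$ sends $t_f$ to a section with divisor of zeros $D_{\gamma f}$, that is, to $t_{\gamma f}$ times a unit of $k[L]$. So it exchanges the ideal of $Z_I$ for that of $Z_{\gamma I}$, and we conclude that $\gamma I = I$.
\end{proof}

\begin{remark}
Condition (iv) is vacuous for affine varieties, but not in general. Let $\Z/3$ permute the coordinates of $\C^3$ cyclically. The quotient of $\C^3$ is toric. After the three coordinate axes are removed, (i), (ii) and (iii) still hold but (iv) fails, so the quotient is no longer toric.
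\end{remark}

\end{document}
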